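\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\gs}{\sigma}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gf}{\varphi}
\newcommand{\faPdc}{\fa_{P\C}^*}
\newcommand{\faQdc}{\fa_{Q\C}^*}
\newcommand{\inp}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
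\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the Maass--Selberg relations\\ for Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
We show that the Maass--Selberg relations in the Whittaker theory of a real reductive group
follow from evaluating one absolutely convergent integral in two ways. The relations go back to
Harish-Chandra's work on the Whittaker--Plancherel formula, published posthumously in \cite{HC}.
They were proven in full by E.P.~van den Ban, \cite[Thms.~3.1 and 12.8]{Bms}.

That proof has two long parts. The first, \cite[\S\S 4--8]{Bms}, compares distributions on the
group with distributions on a Levi subgroup, in order to reduce to maximal parabolic subgroups.
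The second, \cite[\S\S 9--12]{Bms}, settles this case through constant terms, using
Harish-Chandra's analysis of the boundary terms of the Casimir operator on expanding simplices.
Our argument replaces both parts. From \cite{Bms} we take the definitions, but none of the lemmas.

Let us describe the statements and the method. Let $G=KAN_0$ be an Iwasawa decomposition of a
group of the Harish-Chandra class, and let $\chi$ be a unitary character of $N_0$ which is
regular, i.e., non-trivial on each simple root space. Let $P,Q$ be parabolic subgroups
containing $A$ with $\fa_P=\fa_Q$, and let $\gs$ belong to the discrete series of $M_P$.
The Whittaker vectors of the representation induced from $(P,\gs,\nu)$ are parametrized,
through the Jacquet integral $j(P,\gs,\nu)$, by a finite dimensional Hilbert space $V_P$ of
Whittaker vectors of $\gs$. In this parametrization the standard intertwining operator
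$A(Q,P,\gs,\nu)$ becomes a map $B(Q,P,\gs,\nu):V_P\to V_Q$. The Maass--Selberg relations for
this $B$-matrix are
\begin{equation}\label{e: intro B}
B(Q,P,\gs,-\bar\nu)^*B(Q,P,\gs,\nu)=\eta(Q,P,\gs,\nu),
\end{equation}
where $\eta$ is the scalar given by the same product with $A$ in place of $B$.

Section \ref{s: prelim} lists the known results that we use. In Section \ref{s: B} we state
(\ref{e: intro B}) as Theorem \ref{t: B} and reduce it to the identity
\begin{equation}\label{e: intro adj}
B(Q,P,\gs,\nu)^*=B(P,Q,\gs,-\bar\nu)
\end{equation}
for adjacent $P$ and $Q$. In Section \ref{s: ds} the inner product of $V_P$ is computed from the
Schur orthogonality relations.

The main step is taken in Section \ref{s: integral}. We choose sections $f$ and $g$ supported in
the open $N_0$-orbits on $G/P$ and $G/Q$, and consider
\begin{equation}\label{e: intro I}
\int_{N_0}\chi(n)\,\inp{A(Q,P,\gs,\nu)f}{\pi(n)g}\;dn .
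\end{equation}
Unfolding this integral on $G/Q$ gives the right-hand side of (\ref{e: intro adj}). Moving the
intertwining operator to $g$ and unfolding on $G/P$ gives the left-hand side. The point is that
both computations converge absolutely in one and the same half-space of parameters $\nu$. It is
\emph{opposite} to the half-space in which the intertwining integral converges. For
$\mathrm{SL}(2,\R)$ and trivial $\gs$ the operator is convolution with $|x|^{\nu-1}$ on the line.
It is given by a convergent integral for $\Re\nu>0$, but its continuation maps test functions to
integrable functions for $\Re\nu<0$.

In Section \ref{s: C} we deduce the relations
$C_{Q|P}(s,-\bar\nu)^*C_{Q|P}(s,\nu)=\eta_*(P,\bar P,-\nu)$ for the $C$-functions, see
Theorem \ref{t: C}. An appendix supplies a routine continuation argument, so that the constant
term enters only through the definition of these functions.

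Several of the ideas have earlier sources. The $B$-matrix comes from van den Ban's work on
symmetric spaces \cite{Bps}. The reduction to adjacent parabolic subgroups and the passage from
$B$ to $C$ follow the pattern of \cite{Bms}. For quasi-split linear groups $B$ is essentially the
inverse of Shahidi's local coefficient, and relations of the type (\ref{e: intro adj}) go back to
\cite[\S 3]{Sh}. For $p$-adic groups (\ref{e: intro adj}) is due to Delorme \cite{D}, who also
exploits a Hermitian symmetry, namely that of the inner product of two wave packets.

Integrals of matrix coefficients against $\chi$ have been studied by Sakellaridis and Venkatesh
\cite[\S 6.3]{SV}, Lapid and Mao \cite[\S 2]{LM}, Beuzart-Plessis \cite[\S 2.14]{BP} and
Wallach \cite{W3}. Lemma \ref{l: ds} is essentially Wallach's, and the unfolding in
Proposition \ref{p: unfold} is the computation that Lapid and Mao make for $p$-adic groups.
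Outside the discrete series such integrals diverge in general. They are regularized by averaging
over compact open subgroups in the $p$-adic case, and by means of a convergence theorem of
Beuzart-Plessis in the real tempered case. Our contribution is the choice of $f$, $g$ and $\nu$
in (\ref{e: intro I}), which makes regularization, wave packets and Plancherel theory unnecessary.

\section{Intertwining operators and Jacquet integrals}\label{s: prelim}
Let $\cP$ be the set of parabolic subgroups containing $A$. Those containing $N_0$ are called
standard. For $P=M_PA_PN_P\in\cP$ we write $\bar P=M_PA_P\bar N_P$ for the opposite parabolic
subgroup, $K_P=K\cap M_P$, and $\Sigma(P)$ for the set of $\fa_P$-roots in $\fn_P$. If
$\fa_P=\fa_Q$, then $d(P,Q)$ denotes the number of reduced roots in
$\Sigma(P)\cap\Sigma(\bar Q)$. We call $P$ and $Q$ adjacent if $d(P,Q)=1$.

We give $\fg$ the usual inner product, built from an invariant form and the Cartan involution
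$\theta$. It determines Haar measures on the groups $M_P$ and on all unipotent groups below, and
these are preserved by conjugation with $K$. The invariant measure on $K/K_P$ is normalized by
\begin{equation}\label{e: K and N}
\int_{K/K_P}\Phi(k)\;dk=\int_{\bar N_P}\Phi(x\bar n)\;d\bar n\qquad(x\in G),
\end{equation}
for continuous $\Phi$ with $\Phi(xman)=a^{-2\rho_P}\Phi(x)$. This measure depends on $P$ only
through $\fa_P$, because the derivative of $\bar N_P\to G/P\simeq K/K_P$ at $e$ is
$X\mapsto X+\theta X$, which is $\sqrt2$ times an isometry.

Let $(\gs,H_\gs)$ be a discrete series representation of $M_P$, with formal degree $d_\gs$.
We write $H_\gs^{\rm fin}\subset H_\gs^\infty\subset H_\gs^{-\infty}$ for the spaces of
$K_P$-finite, smooth and generalized vectors. All pairings are linear in the first variable and
conjugate linear in the second. We drop $\gs$ from the notation when possible.

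For $\nu\in\faPdc$ let $C^\infty(P:\nu)$ be the space of smooth functions $f:G\to H_\gs^\infty$ with
\[
f(xman)=a^{-\nu-\rho_P}\gs(m)^{-1}f(x)\qquad(x\in G,\ man\in M_PA_PN_P).
\]
The action of $G$ by left translation is denoted by $\pi$. Restriction to $K$ identifies this
space with a space $C^\infty(K:\gs)$ independent of $\nu$. We denote the inverse by
$F\mapsto F_\nu$, and holomorphy in $\nu$ refers to this picture. Integration over $K/K_P$ gives an
invariant pairing of $C^\infty(P:\nu)$ with $C^\infty(P:-\bar\nu)$. It embeds the first space in
the continuous conjugate linear dual $C^{-\infty}(P:\nu)$ of the second.

For $\fa_Q=\fa_P$ and $\Re\inp{\nu}{\beta}$ large for all $\beta\in\Sigma(P)\cap\Sigma(\bar Q)$,
the standard intertwining operator $C^\infty(P:\nu)\to C^\infty(Q:\nu)$ is given by
\begin{equation}\label{e: A}
A(Q,P,\nu)f(x)=\int_{\bar N_P\cap N_Q}f(x\bar n)\;d\bar n .
\end{equation}
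We now quote three known results. For the first, see \cite{KS}, \cite{VW} or \cite[Ch.~10]{W2}.

\begin{prop}\label{p: A}
The operators $A(Q,P,\nu)$ extend to a meromorphic family of continuous operators on
$C^\infty(K:\gs)$, and
\begin{enumerate}
\item[\rm (a)] $\inp{A(Q,P,\nu)f}{g}=\inp{f}{A(P,Q,-\bar\nu)g}$;
\item[\rm (b)] $A(Q,P,\nu)=A(Q,S,\nu)A(S,P,\nu)$ if $d(P,Q)=d(P,S)+d(S,Q)$;
\item[\rm (c)] $A(P,Q,\nu)A(Q,P,\nu)$ is a non-zero meromorphic scalar
$\eta(Q,P,\nu)=\eta(P,Q,\nu)$.
\end{enumerate}
\end{prop}

The operators are extended to generalized vectors by means of (a).

For each $P\in\cP$ fix $v_P\in N_K(\fa)$ such that $v_P\bar Pv_P^{-1}$ is standard, with $v_P=e$
if $\bar P$ is standard. Put $U_P=M_P\cap v_P^{-1}N_0v_P$. This is a maximal unipotent subgroup
of $M_P$, and we give $M_P/U_P$ the quotient measure. We have the semidirect product
\begin{equation}\label{e: N0}
v_P^{-1}N_0v_P=\bar N_PU_P,
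\end{equation}
with Haar measure $d\bar n\,du$. In particular, $N_0v_PP=v_P\bar N_PP$ is open and dense in $G$.
Let $\chi_P$ be the character $n\mapsto\chi(v_Pnv_P^{-1})$ of the group (\ref{e: N0}), and put
\[
V_P=V_{P,\gs}=\{\xi\in H_\gs^{-\infty}\mid \gs(u)\xi=\chi_P(u)\xi\ \ (u\in U_P)\}.
\]
This is the space $H^{-\infty}_{\gs,\chi_P}$ of \cite{Bms}.

\begin{prop}\label{p: ds}
Let $y,y',z\in H_\gs^\infty$.
\begin{enumerate}
\item[\rm (a)] The integral $q_z(y)=\int_{U_P}|\inp{y}{\gs(u)z}|\,du$ is finite, and
$m\mapsto q_z(\gs(m)^{-1}y)$ is square integrable on $M_P/U_P$.
\item[\rm (b)] The space $V_P$ is finite dimensional. For $\xi\in V_P$ the function
$m\mapsto\inp{\gs(m)^{-1}y}{\xi}$ is square integrable modulo $U_P$. There is a unique inner
product on $V_P$, independent of $y,y'$, such that
\begin{equation}\label{e: ip}
\int_{M_P/U_P}\inp{\gs(m)^{-1}y}{\xi}\;\overline{\inp{\gs(m)^{-1}y'}{\xi'}}\;d\dot m
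=\inp{y}{y'}\,(\xi',\xi)_P .
\end{equation}
\end{enumerate}
\end{prop}

Assertion (a) holds because the smooth matrix coefficients $\phi$ of $\gs$ are Schwartz functions,
\cite[\S 3]{W3}. For these one has Harish-Chandra's estimate
$\int_{U_P}|\phi(kau)|\,du\le C_r\,a^{-\rho}(1+|\log a|)^{-r}$ for all $r$, \cite[\S 7.2]{W1},
in Iwasawa coordinates on $M_P$ for which $d\dot m=a^{2\rho}dk\,da$. By the Banach--Steinhaus
theorem, $q_z$ is a continuous seminorm on $H_\gs^\infty$. For (b), see \cite[Ch.~15]{W2} and
\cite[\S 9]{But}.

Let $C^{-\infty}(P:\nu)_\chi$ be the space of generalized vectors $j$ with $\pi(n)j=\chi(n)j$
for $n\in N_0$.

\begin{prop}\label{p: j}
There are linear isomorphisms $j(P,\nu):V_P\to C^{-\infty}(P:\nu)_\chi$, depending
holomorphically on $\nu\in\faPdc$, such that for $\xi\in V_P$ and $f\in C^\infty(P:\nu)$ the formula
\begin{equation}\label{e: jacquet}
\inp{f}{j(P,-\bar\nu)\xi}=\int_{\bar N_P}\chi_P(\bar n)\,\inp{f(v_P\bar n)}{\xi}\;d\bar n
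\end{equation}
is valid whenever $\supp f\subset N_0v_PP$ or $\Re\nu$ is sufficiently $P$-dominant.
\end{prop}

For $\bar P$ standard this is the holomorphic continuation of the Jacquet integral,
\cite[Thm.~15.4.1]{W2}; see \cite[\S\S 8 and 14]{But} for the present formulation. The general
case is obtained by transport of structure. For $w\in N_K(\fa)$ put $w\gs(m)=\gs(w^{-1}mw)$.
The right translation $R_wf(x)=f(xw)$ carries the representation induced from $(P,\gs,\nu)$ to
the one induced from $(wPw^{-1},w\gs,w\nu)$. It respects the pairings and the operators
(\ref{e: A}). For $w=v_P$ we have
\begin{equation}\label{e: transport}
V_{P,\gs}=V_{wPw^{-1},w\gs},\qquad R_w\,j(P,\gs,\nu)=j(wPw^{-1},w\gs,w\nu).
\end{equation}
The first is an equality of Hilbert spaces, since conjugation by $w$ preserves the measures.
The second defines $j(P,\gs,\nu)$.

Finally, we need the convergence of (\ref{e: A}) with respect to a given seminorm of
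$H_\gs^\infty$. We recall the usual argument.

\begin{lemma}\label{l: conv}
Let $P,Q$ be adjacent or opposite, and let $q$ be a continuous seminorm on $H_\gs^\infty$.
There exists $c>0$ with the following property. For $F\in C^\infty(K:\gs)$, the functions
$\bar n\mapsto q(F_\nu(x\bar n))$ have a common integrable majorant on $\bar N_P\cap N_Q$
when $x$ ranges over a compact subset of $G$ and $\nu$ over a compact subset of the region
\[
\Re\inp{\nu}{\beta}>c\qquad(\beta\in\Sigma(P)\cap\Sigma(\bar Q)).
\]
\end{lemma}

\begin{proof}
We may assume that $q(y)=\|\gs(X)y\|$ with $X\in U(\fm_P)$. Define $H(\bar n)\in\fa_P$ by
$\bar n\in KM_P\exp H(\bar n)\,N_P$. For all $g\in G$ we have
$\gs(X)F_\nu(g)=[\pi(\Ad(g)X)F_\nu](g)$. Since $\Ad(\bar n)X$ is polynomial in $\log\bar n$
and $\gs$ is unitary, it follows that
\begin{equation}\label{e: est}
q(F_\nu(x\bar n))\le C\,(1+|\log\bar n|)^r\,e^{-(\Re\nu+\rho_P)(H(\bar n))},
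\end{equation}
locally uniformly in $(x,\nu)$, with $r$ depending only on $X$.

Let $R$ be the parabolic subgroup generated by $P$ and $Q$. Then $\bar N_P\cap N_Q$ is the
unipotent radical of $\bar P\cap M_R$. We apply Harish-Chandra's inequalities
\cite[Lemmas 3.A.2.3 and 4.A.2.3]{W1} in $M_R$, identifying $\fa_P$ with its dual. They say that
$H(\bar n)$ is a non-negative combination of the roots in $\Sigma(P)\cap\Sigma(\bar Q)$, and that
$1+|\log\bar n|\le C'e^{r'|H(\bar n)|}$ for suitable $C',r'$. Hence, for $c$ large enough,
(\ref{e: est}) is bounded by a multiple of $(1+|\log\bar n|)^{-\dim G-1}$.
\end{proof}

\section{The B-matrices, reduction to the adjacent case}\label{s: B}
Let $P,Q\in\cP$ with $\fa_P=\fa_Q$. Since $A(Q,P,\nu)$ is equivariant, Proposition \ref{p: j}
shows that for generic $\nu$ there is a unique linear map $B(Q,P,\nu):V_P\to V_Q$ such that
\begin{equation}\label{e: B}
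A(Q,P,\nu)\,j(P,\nu)=j(Q,\nu)\,B(Q,P,\nu).
\end{equation}

The entries of $B$ can be read off with the following test functions. Fix
$\phi_P\in C_c^\infty(\bar N_P)$ with $\int_{\bar N_P}\phi_P\,\chi_P\,d\bar n=1$. For
$z\in H_\gs^{\rm fin}$ let $f_{P,\nu,z}\in C^\infty(P:\nu)$ be the function supported in
$N_0v_PP$ with
\[
f_{P,\nu,z}(v_P\bar n)=\phi_P(\bar n)\,z\qquad(\bar n\in\bar N_P).
\]

\begin{lemma}\label{l: entries}
For $z\in H_\gs^{\rm fin}$, $\xi\in V_Q$ and generic $\nu$,
\begin{equation}\label{e: entries}
\inp{A(Q,P,\nu)f_{P,\nu,z}}{j(Q,-\bar\nu)\xi}=\inp{z}{B(P,Q,-\bar\nu)\xi}.
\end{equation}
In particular, the $B$-matrices are meromorphic functions on $\faPdc$.
\end{lemma}

\begin{proof}
By Proposition \ref{p: A}(a) and (\ref{e: B}), the left-hand side equals
\[
\inp{f_{P,\nu,z}}{j(P,-\bar\nu)B(P,Q,-\bar\nu)\xi}.
\]
Now (\ref{e: jacquet}) gives (\ref{e: entries}). The restriction of $f_{P,\nu,z}$ to $K$ is
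holomorphic in $\nu$, so the left-hand side of (\ref{e: entries}) is meromorphic. The last
assertion follows because $H_\gs^{\rm fin}$ separates the points of the finite dimensional space $V_P$.
\end{proof}

\begin{thm}\label{t: B}
Let $P,Q\in\cP$ with $\fa_P=\fa_Q$, and let $\gs$ be a discrete series representation of $M_P$.
Then
\begin{equation}\label{e: MS B}
B(Q,P,\gs,-\bar\nu)^*B(Q,P,\gs,\nu)=\eta(Q,P,\gs,\nu)\,{\rm id}_{V_P}
\end{equation}
as meromorphic functions of $\nu\in\faPdc$.
\end{thm}

\begin{rem}
Rescaling the measure on $M_Q/U_Q$ alone would rescale the left-hand side of (\ref{e: MS B}).
The measures attached to associated parabolic subgroups must therefore be chosen coherently,
here as well as in \cite{Bms}. Our normalization does this. A common factor is immaterial.
\end{rem}

The proof of the theorem will be completed in Section \ref{s: integral}.

\begin{lemma}\label{l: reduction}
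Theorem \ref{t: B} is valid provided that for all adjacent $P$ and $Q$,
\begin{equation}\label{e: adj}
B(Q,P,\nu)^*=B(P,Q,-\bar\nu).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{e: B}), assertions (b) and (c) of Proposition \ref{p: A} hold with $B$ in place of $A$,
and with the same $\eta$. Join $P$ to $Q$ by a chain of $d(P,Q)$ adjacent steps. By (b),
$B(Q,P,\nu)$ factors along this chain, and $B(P,Q,-\bar\nu)$ factors along the reversed chain.
Thus (\ref{e: adj}) holds for all $P,Q$ with $\fa_P=\fa_Q$. The left-hand side of
(\ref{e: MS B}) is then $B(P,Q,\nu)B(Q,P,\nu)$, which equals $\eta(Q,P,\nu)$ by (c).
\end{proof}

\section{Averaging in the discrete series}\label{s: ds}
For $z\in H_\gs^{\rm fin}$ we define $\gl_P(z)\in H_\gs^{-\infty}$ by
\begin{equation}\label{e: lambda}
\inp{y}{\gl_P(z)}=\int_{U_P}\chi_P(u)\,\inp{y}{\gs(u)z}\;du\qquad(y\in H_\gs^\infty).
\end{equation}
This expression is bounded in absolute value by $q_z(y)$. By invariance of $du$, the vector
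$\gl_P(z)$ belongs to $V_P$.

\begin{lemma}\label{l: ds}
For $z\in H_\gs^{\rm fin}$ and $\xi\in V_P$,
\[
\inp{z}{\xi}=d_\gs\,(\gl_P(z),\xi)_P .
\]
The map $\gl_P:H_\gs^{\rm fin}\to V_P$ is surjective.
\end{lemma}

\begin{proof}
Fix a unit vector $y\in H_\gs^\infty$ and put $W(m)=\inp{\gs(m)^{-1}y}{\xi}$. Then
$W(mu)=\chi_P(u)^{-1}W(m)$ for $u\in U_P$. By (\ref{e: ip}) and (\ref{e: lambda}),
\begin{align*}
(\gl_P(z),\xi)_P&=\int_{M_P/U_P}W(m)\int_{U_P}\chi_P(u)^{-1}\inp{\gs(mu)z}{y}\;du\,d\dot m\\
&=\int_{M_P}W(m)\,\inp{\gs(m)z}{y}\;dm .
\end{align*}
These integrals converge absolutely by Proposition \ref{p: ds} and the Cauchy--Schwarz inequality.

Let $E=\int_{K_P}e(k)\gs(k)\,dk$ be the orthogonal projection onto a finite sum of
$K_P$-isotypic components containing $z$. It has finite rank, so there is a vector
$\xi_E\in H_\gs$ with $\inp{Ey'}{\xi}=\inp{y'}{\xi_E}$ for all $y'\in H_\gs$. In the last
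integral we insert $z=Ez$ and substitute $mk^{-1}$ for $m$. This replaces $W(m)$ by
$\inp{E\gs(m)^{-1}y}{\xi}=\inp{y}{\gs(m)\xi_E}$. By the Schur orthogonality relations, the
integral therefore equals $d_\gs^{-1}\inp{z}{\xi_E}=d_\gs^{-1}\inp{z}{\xi}$.

If $\xi$ is perpendicular to the image of $\gl_P$, then it vanishes on the dense subspace
$H_\gs^{\rm fin}$ of $H_\gs^\infty$. Hence $\xi=0$, and $\gl_P$ is surjective.
\end{proof}

\section{An integral over $N_0$, proof of Theorem \ref{t: B}}\label{s: integral}
In this section $P$ and $Q$ are adjacent, and $\ga$ is the reduced root in
$\Sigma(P)\cap\Sigma(\bar Q)$. Let $R$ be the parabolic subgroup generated by $P$ and $Q$. Then
$N_R=N_P\cap N_Q$, and we have the semidirect product
\begin{equation}\label{e: deco NP}
\bar N_P=\bar N_R\,(\bar N_P\cap N_Q).
\end{equation}
The double cosets $N_0v_PR$ and $N_0v_QR$ are both open and dense, hence equal. We denote this
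double coset by $\Omega$. By (\ref{e: N0}) and (\ref{e: deco NP}), $\Omega=v_P\bar N_RR$.
Interchanging $P$ and $Q$ replaces $\ga$ by $-\ga$ and leaves $R$ and $\Omega$ unchanged.

\begin{lemma}\label{l: support}
Let $A(Q,P,\,\cdot\,)$ be regular at $\nu$. If $f\in C^\infty(P:\nu)$ has its support in
$\Omega$, then so does $A(Q,P,\nu)f$.
\end{lemma}

\begin{proof}
We keep $f|_K$ fixed and vary $\nu$. The set $(\supp f)R=(\supp f|_K)R$ is closed, contained in
$\Omega$ and independent of $\nu$. As $\bar N_P\cap N_Q\subset R$, the integral (\ref{e: A})
vanishes for $x$ outside this set. The vanishing persists under meromorphic continuation.
\end{proof}

For functions supported in $\Omega$, convergence of the Jacquet integral imposes a condition on
$\inp{\nu}{\ga}$ only.

\begin{lemma}\label{l: halfspace}
Let $z\in H_\gs^{\rm fin}$. There exists $c>0$ such that for $\Re\inp{\nu}{\ga}>c$ and all
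$F\in C^\infty(P:\nu)$ with $\supp F\subset\Omega$,
\begin{equation}\label{e: abs}
\int_{\bar N_P}q_z(F(v_P\bar n))\;d\bar n<\infty,
\end{equation}
and {\rm (\ref{e: jacquet})} is valid with $f=F$ and $\xi=\gl_P(z)$.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma \ref{l: conv} for $q=q_z$. Again we keep $F|_K$ fixed and vary $\nu$.
The image of $\supp F$ in $G/R$ is a compact subset of $\Omega/R\simeq\bar N_R$. Hence
$\supp F\subset v_P\mathcal KR$ for a compact set $\mathcal K\subset\bar N_R$ independent of
$\nu$. By (\ref{e: deco NP}), the integral (\ref{e: abs}) equals
\[
\int_{\mathcal K}\int_{\bar N_P\cap N_Q}q_z(F(v_Px\bar n))\;d\bar n\,dx,
\]
which is finite by Lemma \ref{l: conv}. The same lemma shows that the right-hand side of
(\ref{e: jacquet}) is holomorphic on the half-space $\Re\inp{\nu}{\ga}>c$. The left-hand side is
holomorphic as well. The two sides agree on the non-empty open subset where $\Re\nu$ is
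sufficiently $P$-dominant, hence on the whole half-space.
\end{proof}

\begin{prop}\label{p: unfold}
For $z,\nu$ and $F$ as in Lemma \ref{l: halfspace},
\begin{equation}\label{e: unfold}
\int_{N_0}\chi(n)\,\inp{F}{\pi(n)f_{P,-\bar\nu,z}}\;dn=\inp{F}{j(P,-\bar\nu)\gl_P(z)},
\end{equation}
with absolutely convergent integral.
\end{prop}

\begin{proof}
We compute the pairing under the integral sign by (\ref{e: K and N}) with $x=nv_P$, and then
conjugate $n$ by $v_P$. The left-hand side of (\ref{e: unfold}) becomes
\[
\int_{\bar N_PU_P}\int_{\bar N_P}\chi_P(n)\,\overline{\phi_P(\bar n)}\,
\inp{F(v_Pn\bar n)}{z}\;d\bar n\,dn .
\]
We interchange the integrations and substitute $n\bar n^{-1}$ for $n$. The integral over
$\bar n$ then splits off as the factor $\int\overline{\phi_P\chi_P}\,d\bar n=1$. What remains is
\begin{align*}
\int_{\bar N_PU_P}\chi_P(n)\,\inp{F(v_Pn)}{z}\;dn
&=\int_{\bar N_P}\int_{U_P}\chi_P(\bar n)\chi_P(u)\,\inp{F(v_P\bar n)}{\gs(u)z}\;du\,d\bar n\\
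&=\int_{\bar N_P}\chi_P(\bar n)\,\inp{F(v_P\bar n)}{\gl_P(z)}\;d\bar n .
\end{align*}
By Lemma \ref{l: halfspace} this is the right-hand side of (\ref{e: unfold}). The same computation
with absolute values yields $\|\phi_P\|_{L^1}$ times the integral (\ref{e: abs}), which justifies
the use of Fubini's theorem.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t: B}]
By Lemma \ref{l: reduction} it suffices to prove (\ref{e: adj}) for the adjacent pair $P,Q$.
Fix $z,z'\in H_\gs^{\rm fin}$. Choose $c$ large enough for Lemma \ref{l: halfspace} to apply
both to $(P,\ga,z)$ and to $(Q,-\ga,z')$. Let $\nu$ be generic with $\Re\inp{\nu}{\ga}<-c$.
Then both
\begin{equation}\label{e: both}
\Re\inp{\nu}{-\ga}>c\qquad\text{and}\qquad\Re\inp{-\bar\nu}{\ga}>c .
\end{equation}
Put $f=f_{P,\nu,z}$ and $g=f_{Q,-\bar\nu,z'}$. By Lemma \ref{l: support}, the functions
$A(Q,P,\nu)f\in C^\infty(Q:\nu)$ and $A(P,Q,-\bar\nu)g\in C^\infty(P:-\bar\nu)$ are supported in
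$\Omega$. Consider
\[
I=\int_{N_0}\chi(n)\,\inp{A(Q,P,\nu)f}{\pi(n)g}\;dn .
\]
By the first inequality in (\ref{e: both}), Proposition \ref{p: unfold} applies with $P$ and $Q$
interchanged. Together with Lemmas \ref{l: entries} and \ref{l: ds} it gives
\begin{align}
I&=\inp{A(Q,P,\nu)f}{j(Q,-\bar\nu)\gl_Q(z')}\nonumber\\
&=d_\gs\,\big(\gl_P(z),\,B(P,Q,-\bar\nu)\gl_Q(z')\big)_P .\label{e: first}
\end{align}
On the other hand, Proposition \ref{p: A}(a) and the substitution of $n^{-1}$ for $n$ show that
\[
\bar I=\int_{N_0}\chi(n)\,\inp{A(P,Q,-\bar\nu)g}{\pi(n)f}\;dn .
\]
This is the integral $I$ with $(P,\nu,z)$ and $(Q,-\bar\nu,z')$ interchanged. By the second
inequality in (\ref{e: both}) it may be evaluated in the same way:
\begin{equation}\label{e: second}
\bar I=d_\gs\,\big(\gl_Q(z'),\,B(Q,P,\nu)\gl_P(z)\big)_Q .
\end{equation}
Comparing (\ref{e: first}) and (\ref{e: second}) we find
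\[
\big(B(Q,P,\nu)\gl_P(z),\,\gl_Q(z')\big)_Q=\big(\gl_P(z),\,B(P,Q,-\bar\nu)\gl_Q(z')\big)_P .
\]
Both sides are meromorphic in $\nu$, so the identity holds on all of $\faPdc$. Since $\gl_P$ and
$\gl_Q$ are surjective, (\ref{e: adj}) follows.
\end{proof}

\section{The relations for the C-functions}\label{s: C}
We first recall the definitions from \cite[\S\S 1 and 9]{Bms}. Let $(\tau,V_\tau)$ be a finite
dimensional unitary representation of $K$ and let $P\in\cP$. We write $C^\infty(\tau:K:\gs)$ for
the finite dimensional space of $K$-fixed elements $\gf$ of $C^\infty(K:\gs)\otimes V_\tau$.
For such $\gf$ the number $\|\gf(k)\|$ is independent of $k\in K$, and we take it as the norm of
$\gf$. For $\xi\in V_{\bar P,\gs}$ put
\[
\psi_{\gf\otimes\xi}(m)=\inp{\gs(m)^{-1}\gf(e)}{\xi}\in V_\tau\qquad(m\in M_P).
\]
By (\ref{e: ip}) this defines an isometry from
$C^\infty(\tau:K:\gs)\otimes\overline{V_{\bar P,\gs}}$ onto a space $\cA_{2,P,\gs}$ of functions
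that are square integrable modulo $U_{\bar P}$. These spaces are mutually orthogonal for
inequivalent $\gs$, and only finitely many are non-zero. Their sum is denoted by $\cA_{2,P}$.
The Whittaker integral is linear in $\psi\in\cA_{2,P}$ and determined by
\[
\Wh(P,\psi_{\gf\otimes\xi},\nu)(x)=\inp{\pi(x)^{-1}\gf_{-\nu}}{j(\bar P,\gs,\bar\nu)\xi}
\qquad(x\in G),
\]
where $\gf_{-\nu}\in C^\infty(\bar P:-\nu)\otimes V_\tau$ extends $\gf$.

Let $Q$ be standard and associated with $P$. Thus, the set $W(\fa_Q|\fa_P)$ of isomorphisms
$\fa_P\to\fa_Q$ induced by $N_K(\fa)$ is non-empty. The $C$-functions
$C_{Q|P}(s,\nu):\cA_{2,P}\to\cA_{2,Q}$ are defined as the coefficients in Harish-Chandra's
constant term along $Q$. For generic $\nu\in i\fa_P^*$ this means that
\begin{equation}\label{e: defi C}
a_t^{\rho_Q}\Wh(P,\psi,\nu)(ma_t)=\sum_{s\in W(\fa_Q|\fa_P)}a_t^{s\nu}\,
[C_{Q|P}(s,\nu)\psi](m)+o(1)\qquad(t\to\infty),
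\end{equation}
where $m\in M_Q$ and $a_t=\exp tH$, with $H$ a fixed element of the positive chamber $\fa_Q^+$.
For generic $\nu$ the imaginary numbers $s\nu(H)$ are distinct, so (\ref{e: defi C}) determines
the coefficients.

\begin{lemma}\label{l: CQQ}
Let $Q$ be standard and $\psi_{\gf\otimes\xi}\in\cA_{2,Q,\gs}$. For generic $\nu\in i\fa_Q^*$,
\[
C_{Q|Q}(1,\nu)\,\psi_{\gf\otimes\xi}=\psi_{A(Q,\bar Q,\gs,-\nu)\gf\,\otimes\,\xi}.
\]
\end{lemma}

\begin{proof}
First let $\Re\nu$ be sufficiently $Q$-dominant. We apply (\ref{e: jacquet}) to $\bar Q$ and
conjugate the variable of integration by $ma_t$. This gives
\[
a_t^{\rho_Q-\nu}\Wh(Q,\psi_{\gf\otimes\xi},\nu)(ma_t)
=\int_{N_Q}\chi(a_t^{-1}m^{-1}nma_t)\,\inp{\gs(m)^{-1}\gf_{-\nu}(n)}{\xi}\;dn .
\]
As $t\to\infty$, the character tends to $1$ pointwise. By Lemma \ref{l: conv} and dominated
convergence, the integral tends to
\[
\ell(\nu)=\inp{\gs(m)^{-1}[A(Q,\bar Q,\gs,-\nu)\gf](e)}{\xi}.
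\]
This function is meromorphic in $\nu$, and Lemma \ref{l: app} of the appendix completes the proof.
\end{proof}

Let $\eta_*(P,\bar P,\nu)$ be the endomorphism of $\cA_{2,P}$ which acts on each
$\cA_{2,P,\gs}$ by the scalar $\eta(P,\bar P,\gs,\nu)$.

\begin{thm}\label{t: C}
Let $P\in\cP$, let $Q$ be standard and associated with $P$, and let $s\in W(\fa_Q|\fa_P)$.
Then $C_{Q|P}(s,\,\cdot\,)$ extends meromorphically to $\faPdc$, and
\begin{equation}\label{e: MS C}
C_{Q|P}(s,-\bar\nu)^*\,C_{Q|P}(s,\nu)=\eta_*(P,\bar P,-\nu).
\end{equation}
\end{thm}

\begin{proof}
Let $\dot s\in N_K(\fa)$ induce $s$, and put $S=\dot s^{-1}Q\dot s$ and $w=v_{\bar S}$. Then
$\fa_S=\fa_P$. The group $wSw^{-1}$ is standard and conjugate to $Q$, hence equal to $Q$.
Therefore $w^{-1}\dot s\in K\cap S$, so that $w$ also induces $s$.

Let $\nu\in i\fa_P^*$ be generic, so that $\bar\nu=-\nu$. For given $\gs$ we abbreviate
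\[
A=A(\bar S,\bar P,\gs,-\nu),\qquad B=B(\bar S,\bar P,\gs,\bar\nu),\qquad
\eta=\eta(\bar S,\bar P,\gs,-\nu).
\]
Then $A^*A=\eta>0$ by Proposition \ref{p: A}, and $B^*B=\eta$ by Theorem \ref{t: B}. Hence
\[
\cU(\nu)\,\psi_{\gf\otimes\xi}=\eta^{-1}\,\psi_{R_wA\gf\,\otimes\,B\xi}
\]
defines an isometry $\cU(\nu):\cA_{2,P}\to\cA_{2,Q}$ which maps $\cA_{2,P,\gs}$ into
$\cA_{2,Q,w\gs}$; here we use (\ref{e: transport}) for $\bar S$. By (\ref{e: B}) and
(\ref{e: transport}),
\begin{align*}
\Wh(P,\psi_{\gf\otimes\xi},\nu)(x)
&=\eta^{-1}\inp{\pi(x)^{-1}A\gf_{-\nu}}{A\,j(\bar P,\gs,\bar\nu)\xi}\\
&=\eta^{-1}\inp{\pi(x)^{-1}A\gf_{-\nu}}{j(\bar S,\gs,\bar\nu)B\xi}\\
&=\Wh(Q,\cU(\nu)\psi_{\gf\otimes\xi},s\nu)(x).
\end{align*}
Comparing the coefficients of $a_t^{s\nu}$ in (\ref{e: defi C}) we obtain
\begin{equation}\label{e: C and U}
C_{Q|P}(s,\nu)=C_{Q|Q}(1,s\nu)\,\cU(\nu).
\end{equation}
The first factor extends meromorphically by Lemma \ref{l: CQQ}. So does the second, because $B$
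is meromorphic in $\bar\nu$ and acts on the conjugate space.

By Lemma \ref{l: CQQ}, the operator $C_{Q|Q}(1,s\nu)^*C_{Q|Q}(1,s\nu)$ acts on $\cA_{2,Q,w\gs}$
by the scalar $\eta(Q,\bar Q,w\gs,-s\nu)=\eta(S,\bar S,\gs,-\nu)$. To identify this scalar we
suppress $\gs$ and $-\nu$. Proposition \ref{p: A}(b) gives
\[
A(\bar S,\bar P)A(\bar P,P)=A(\bar S,\bar P)A(\bar P,S)A(S,P)=A(\bar S,S)A(S,P),
\]
and likewise $A(S,P)A(P,\bar P)=A(S,\bar S)A(\bar S,\bar P)$. Together these identities yield
$A(S,P)\,\eta(P,\bar P)=\eta(S,\bar S)\,A(S,P)$, so that $\eta(S,\bar S)=\eta(P,\bar P)$.
Now (\ref{e: C and U}) implies (\ref{e: MS C}) for generic imaginary $\nu$, and hence for all
$\nu$ by meromorphy.
\end{proof}

\section{Appendix: continuation of a leading coefficient}\label{s: app}
The lemma below was used to pass from dominant to imaginary $\nu$ in Lemma \ref{l: CQQ}.
In \cite{Bms} this passage rests on a theory of the constant term for holomorphic families.
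We give a direct proof by the classical method for asymptotic expansions, cf.\ \cite[\S 4.4]{W1}.

Let $Q$ be standard, $\psi=\psi_{\gf\otimes\xi}\in\cA_{2,Q,\gs}$, $m\in M_Q$ and
$a_t=\exp tH$ with $H\in\fa_Q^+$. Put
\[
W_\nu=\Wh(Q,\psi,\nu),\qquad g_\nu(t)=a_t^{\rho_Q-\nu}\,W_\nu(ma_t)\qquad(t\ge0).
\]

\begin{lemma}\label{l: app}
Let $\ell:\faQdc\to V_\tau$ be meromorphic, and suppose that
$\lim_{t\to\infty}g_\nu(t)=\ell(\nu)$ for all $\nu$ in a non-empty open set. Then
$[C_{Q|Q}(1,\nu)\psi](m)=\ell(\nu)$ for generic $\nu\in i\fa_Q^*$.
\end{lemma}

\begin{proof}
Let $U(\fg)$ act by right differentiation. Then $U(\fn_Q)$ and the center $\fZ$ of $U(\fg)$ act
on $W_\nu$ by scalars that are polynomial in $\nu$. Let $J$ be the two-sided ideal
$\bar\fn_QU(\bar\fq)$ of $U(\bar\fq)$. We claim that for every $k\ge1$ there are a polynomial
$p_k(\nu,\zeta)$, monic in $\zeta$, and a polynomial map $u_k:\faQdc\to J^k$ such that
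\begin{equation}\label{e: ode}
p_k(\nu,H)\,W_\nu=u_k(\nu)\,W_\nu .
\end{equation}
The center of $U(\fm_Q+\fa_Q)$ is a finite $\fZ$-module under the Harish-Chandra homomorphism.
Hence some monic polynomial in $H$ with coefficients in $\fZ$ belongs to
$\bar\fn_QU(\fg)=J\,U(\fn_Q)$. This gives the case $k=1$. If $u\in J^k$ and $[H,u]=-bu$, then
$p_1(\nu,H+b)\,u\,W_\nu=u\,u_1(\nu)W_\nu$. So we pass from $k$ to $k+1$ by applying
$\prod_bp_1(\nu,H+b)$ to (\ref{e: ode}), where $-b$ runs over the finitely many
${\rm ad}(H)$-weights occurring in $u_k$.

Let $\cO\subset\faQdc$ be an open ball about $0$ which meets the given open set. The generalized
vectors $j(\bar Q,\bar\nu)\xi$, $\nu\in\cO$, are equicontinuous, and the induced representations
have moderate growth uniformly for $\nu\in\cO$. Hence there is $c>0$ such that every left
derivative of $W_\nu$ at $ma_t$ is $O(e^{ct})$, uniformly on $\cO$. Right differentiation by $u$
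at $ma_t$ amounts to left differentiation by $\Ad(ma_t)u$. For $u\in J^k$ the latter element is
$O(e^{-k\delta t})$, with $\delta>0$ depending only on $H$. Taking $k$ large and
$p(\nu,\zeta)=p_k(\nu,\zeta+(\nu-\rho_Q)(H))$, we infer from (\ref{e: ode}) that
\[
p(\nu,d/dt)\,g_\nu(t)=O(e^{-t}),\qquad\text{uniformly for }\nu\in\cO .
\]
Integration by parts now shows that for $\Re\zeta$ large,
\begin{equation}\label{e: laplace}
\zeta\int_0^\infty e^{-\zeta t}g_\nu(t)\;dt=\frac{h(\nu,\zeta)}{p(\nu,\zeta)},
\end{equation}
with $h$ holomorphic on $\cO\times\{\Re\zeta>-1\}$. If $g_\nu$ is bounded, then
(\ref{e: laplace}) holds for all $\Re\zeta>0$.

Write $p=\zeta^rp'$ with $p'(\,\cdot\,,0)$ not identically zero. For $p'(\nu,0)\ne0$ let
$c_0(\nu)$ be the coefficient of $\zeta^0$ in the Laurent expansion of $h/p$ at $\zeta=0$.
Then $c_0$ is meromorphic on $\cO$. For $\nu$ in the given open set, the left-hand side of
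(\ref{e: laplace}) tends to $\ell(\nu)$ as $\zeta\downarrow0$. Hence $c_0=\ell$ on $\cO$.

For generic imaginary $\nu$, (\ref{e: defi C}) expresses $g_\nu$ as the sum of the constant
$[C_{Q|Q}(1,\nu)\psi](m)$, finitely many exponentials with non-zero imaginary exponents, and a
function tending to zero. So the left-hand side of (\ref{e: laplace}) tends to this constant as
$\zeta\downarrow0$, and the constant equals $c_0(\nu)=\ell(\nu)$. Since $\cO$ can be taken
arbitrarily large, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bps} E.P.~van den Ban,
The principal series for a reductive symmetric space. I. $H$-fixed distribution vectors.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 21 (1988), 359--412.

\bibitem{But} E.P.~van den Ban,
Uniform temperedness of Whittaker integrals for a real reductive group.
arXiv:2304.11044.

\bibitem{Bms} E.P.~van den Ban,
Maass--Selberg relations for Whittaker functions on a real reductive group.
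arXiv:2511.19224.

\bibitem{BP} R.~Beuzart-Plessis,
Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications to the
Ichino--Ikeda and formal degree conjectures for unitary groups.
\emph{Invent. Math.} 225 (2021), 159--297. arXiv:1812.00047.

\bibitem{D} P.~Delorme,
Formule de Plancherel pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique.
\emph{Ann. Inst. Fourier} 63 (2013), 155--217. arXiv:1005.2048.

\bibitem{HC} Harish-Chandra,
\emph{Collected Papers V (Posthumous)}, edited by R.~Gangolli and V.S.~Varadarajan.
Springer, 2018, pp.~141--307.

\bibitem{KS} A.W.~Knapp and E.M.~Stein,
Intertwining operators for semisimple groups, II.
\emph{Invent. Math.} 60 (1980), 9--84.

\bibitem{LM} E.~Lapid and Z.~Mao,
A conjecture on Whittaker--Fourier coefficients of cusp forms.
\emph{J. Number Theory} 146 (2015), 448--505. arXiv:1309.3190.

\bibitem{SV} Y.~Sakellaridis and A.~Venkatesh,
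Periods and harmonic analysis on spherical varieties.
\emph{Ast\'erisque} 396 (2017). arXiv:1203.0039.

\bibitem{Sh} F.~Shahidi,
On certain $L$-functions.
\emph{Amer. J. Math.} 103 (1981), 297--355.

\bibitem{VW} D.A.~Vogan and N.R.~Wallach,
Intertwining operators for real reductive groups.
\emph{Adv. Math.} 82 (1990), 203--243.

\bibitem{W1} N.R.~Wallach,
\emph{Real Reductive Groups I}. Academic Press, 1988.

\bibitem{W2} N.R.~Wallach,
\emph{Real Reductive Groups II}. Academic Press, 1992.

\bibitem{W3} N.R.~Wallach,
The Whittaker Plancherel theorem. arXiv:1705.06787.

\end{thebibliography}
\end{document}
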